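\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\bi}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\numberwithin{equation}{section}

\begin{document}

\title[Response of every order for skew-product maps]{Response of every order for skew-product maps\\ with fibres contracting on average}
\author{Claude}
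\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider families of skew-product maps whose base has countably many full branches. We prove that if the fibre maps contract in $r$-th mean, then the sample measures, tested against $C^r$ observables, are $C^r$ jointly in the parameter and the base point. Neither the order of the moment nor the regularity of the observables can be lowered. For $r=1$ this strengthens a theorem of Alves and Bahsoun, which requires uniform contraction and $C^3$ observables. As an application, we show that the response of the \emph{solenoid with intermittency} is $C^r$ for $C^r$ observables and real-analytic for real-analytic observables, up to and including the transition parameter $\alpha=1$. When its contraction rate is at most $0.49$, we also show that linear response fails, at any given $\alpha\in(0,1)$, for some Lipschitz observable.
\end{abstract}

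\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Chaotic dynamical systems are usually understood through their invariant measures, above all their physical measures, which describe the time averages of a set of orbits of positive volume. When a system $T_\alpha$ depends on a parameter, so does its physical measure $\mu_\alpha$, and one would like to know how regular the \emph{response} $\alpha\mapsto\int\Phi\,d\mu_\alpha$ of an observable $\Phi$ is. Its differentiability is known as linear response. Ruelle \cite{R97} established it for smooth uniformly hyperbolic attractors, and Gou\"ezel and Liverani \cite{GL06} obtained derivatives of higher order by spectral methods. Outside this class the picture is mixed. Dolgopyat \cite{D04} proved linear response for certain partially hyperbolic systems, whereas Zhang \cite{Z18} found partially hyperbolic skew-products for which it fails. For the intermittent maps of \cite{LSV99}, the first derivative of the response was obtained in \cite{BS16,BT16,K16}. Recently Arima \cite{Ar26} computed the one-sided derivative at the parameter where the invariant density ceases to be integrable.

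Skew-products with contracting fibres were studied by Alves and Bahsoun \cite{AB26}. They introduced a sectional transfer operator, gave abstract criteria for the differentiability of its fixed point, and verified them for base maps with full branches or with an inducing scheme. They obtained one derivative, for $C^3$ observables and uniformly contracting fibres. When the fibre maps depend only on the branch, the problem reduces to one about iterated function systems; see \cite{C16,K22}. In that setting Fu \cite[Theorem 1.1]{F26a} obtained $r$ derivatives for two equally likely affine maps of the line under an $r$-th moment condition, and in \cite{F26b} studied Bernoulli convolutions with H\"older observables. Skew-products with hyperbolic fibre maps, which we do not consider, are treated in \cite{DH26}.

In this work we show that, for nonlinear skew-products over base maps with full branches, $r$ derivatives of the response require only $r$ derivatives of the data and of the observable, together with contraction in $r$-th mean. We also show that the last two requirements are optimal. We do not look for a Banach space on which the sectional transfer operator contracts. Instead, we write the first derivative of the sample measures as a series whose terms are again integrals against the sample measures, of test functions with one derivative less, and we argue by induction.

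\subsection{General setup and main results}\label{se.setup}

Fix an integer $r\ge1$. A \emph{convex body} is a compact convex subset of a Euclidean space with nonempty interior. Let $J$ and $\Omega$ be convex bodies and let $m$ be Lebesgue measure on $\Omega$. For $\alpha\in J$ we consider a map of $\Omega\times X$ of the form
\[
T_\alpha(\omega,x)=\big(f_\alpha(\omega),g_\alpha(\omega,x)\big).
\]
Two kinds of fibre are allowed. In the \emph{compact case}, $X\subset\R^d$ is a convex body, translated so that $0\in X$. In the \emph{affine case}, $X=\R^d$ and each $g_\alpha(\omega,\cdot)$ is affine.

Write $Y=J\times\Omega$ and $y=(\alpha,\omega)$. We assume that $f_\alpha$ has full branches. This means that there are maps $\theta_i:Y\to\Omega$, indexed by a finite or countable set $\I$, such that the $\theta_i(\alpha,\cdot)$ are inverse branches of $f_\alpha$ and map the interior of $\Omega$ diffeomorphically onto the elements of an $m$ mod $0$ partition of $\Omega$. We also assume that $f_\alpha$ preserves a probability measure $\eta_\alpha=\rho_\alpha m$. Set
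\[
\vartheta_i(y)=(\alpha,\theta_i(y)),\qquad
p_i(y)=\frac{\rho_\alpha(\theta_i(y))\,|\det D_\omega\theta_i(y)|}{\rho_\alpha(\omega)},\qquad
G_i(y,x)=g_\alpha(\theta_i(y),x).
\]
These formulas are required to hold for $\eta_\alpha$-almost every $\omega$. We work with versions defined on all of $Y$ that satisfy $p_i\ge0$ and $\sum_ip_i=1$. In the affine case we write $G_i(y,x)=P_i(y)x+Q_i(y)$, and $\|G_i\|_{C^r}$ stands for $\|P_i\|_{C^r}+\|Q_i\|_{C^r}$. The \emph{sectional transfer operator} of \cite{AB26} acts on families $\nu=(\nu_y)_{y\in Y}$ of probability measures on $X$ by
\[
(\mathcal K\nu)_y=\sum_{i\in\I}p_i(y)\,G_i(y,\cdot)_*\nu_{\vartheta_i(y)} .
\]
Given a word $\bi=(i_1,\dots,i_n)\in\I^n$, put $y_0=y$, $y_j=\vartheta_{i_j}(y_{j-1})$ and
\[
\vartheta_\bi(y)=y_n,\qquad p_\bi(y)=\prod_{j=1}^np_{i_j}(y_{j-1}),\qquad
G_\bi(y,\cdot)=G_{i_1}(y_0,\cdot)\circ\dots\circ G_{i_n}(y_{n-1},\cdot).
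\]
For the empty word, $\vartheta_\bi$ and $G_\bi(y,\cdot)$ are the identity and $p_\bi=1$. Our assumptions are the following.

\begin{enumerate}[label={\textbf{(A\arabic*)}},ref={(A\arabic*)}]
\item\label{A1} \emph{The maps $\theta_i,p_i,G_i$ are $C^r$, with}
\[
\sum_{i\in\I}\|p_i\|_{C^r}<\infty\quad\text{and}\quad\sup_{i\in\I}\big(\|\theta_i\|_{C^r}+\|G_i\|_{C^r}\big)<\infty .
\]
\item\label{A2} \emph{$\|D_\omega\theta_i\|\le1$ for all $i\in\I$.}
\item\label{A3} \emph{For some $N\ge1$,}
\[
\sup_{y\in Y}\sum_{\bi\in\I^N}p_\bi(y)\,\lip\big(G_\bi(y,\cdot)\big)^r<1 .
\]
\end{enumerate}

Thus individual fibre maps may expand, and the base need not be expanding or mixing. We call $\Phi\in C^r(\Omega\times X)$ \emph{admissible} if
\[
\|\Phi\|_r=\max_{a+b\le r}\ \sup_{\omega,x}\ (1+|x|)^{b-r}\|D_\omega^aD_x^b\Phi(\omega,x)\|<\infty .
\]
In the compact case every $C^r$ function is admissible. We write $\langle\nu,\phi\rangle=\int\phi\,d\nu$; our other conventions are collected in Appendix~\ref{se.app}.

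\begin{maintheorem}\label{th.A}
Assume \ref{A1}--\ref{A3}. Then $\mathcal K$ has a continuous fixed point $\nu$ with the following properties.
\begin{enumerate}
\item The measure $\mu_\alpha=\int\delta_\omega\otimes\nu_{\alpha,\omega}\,d\eta_\alpha(\omega)$ is the only $T_\alpha$-invariant probability measure with marginal $\eta_\alpha$. It is physical if $\eta_\alpha$ is ergodic.
\item For every admissible $\Phi$, the function $(\alpha,\omega)\mapsto\langle\nu_{\alpha,\omega},\Phi(\omega,\cdot)\rangle$ is $C^r$, with $C^r$ norm at most $C\|\Phi\|_r$.
\item In the compact case, $(\alpha,\omega)\mapsto\nu_{\alpha,\omega}$ is a $C^r$ map into the Banach space $C^{r,\gamma}(X)^*$, for every $0<\gamma\le1$.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{co.B}
Assume \ref{A1}--\ref{A3} and let $\Phi$ be admissible. If $\alpha\mapsto\rho_\alpha\in L^1(m)$ is $C^r$, then $\alpha\mapsto\int\Phi\,d\mu_\alpha$ is $C^r$. If the first map is differentiable at $\alpha_0$, then so is the second.
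\end{maincorollary}

\begin{remark}
These statements strengthen \cite[Theorem 5 and Corollary 6]{AB26}. There $\Omega$ is an interval, $X$ is compact, the $C^1$ norms of $\theta_i$ and $G_i$ are summable, and
\[
\max\{L_1+L_2+L_3,\ L_1^2+3L_1L_2\}\le\lambda<1,
\]
where $L_k$ bounds $D_x^kG_i$. The conclusion is one derivative in $\alpha$ with values in $C^3(X)^*$, and one in $\omega$ with values in $C^2(X)^*$. The proof in \cite{AB26} also uses that the $\alpha$-derivatives of $\theta_i,p_i,G_i$ are continuous and bounded. With this understood, those hypotheses imply \ref{A1}--\ref{A3} for $r=1$. Hence the same systems have linear response for all $C^1$ observables, and in the norm of $C^{1,\gamma}(X)^*$.
\end{remark}

For analytic dependence we use the following stronger conditions.

\begin{enumerate}[label={\textbf{(B\arabic*)}},ref={(B\arabic*)}]
\item\label{B1} \emph{$X$ is compact, and $\theta_i,p_i,G_i$ extend holomorphically to complex neighbourhoods of their domains that do not depend on $i$. On these neighbourhoods $\theta_i$ and $G_i$ are bounded uniformly in $i$, and $\sum_i\sup|p_i|<\infty$.}
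\item\label{B2} \emph{On the real domains, $\sup_i\|D_\omega\theta_i\|_{C^0}<1$ and $\sup_i\|D_xG_i\|_{C^0}<1$.}
\end{enumerate}
By Cauchy's estimates, they imply \ref{A1}--\ref{A3} for every $r$.

\begin{maintheorem}\label{th.C}
Assume \ref{B1}--\ref{B2}. If $\Phi$ is real-analytic near $\Omega\times X$, then the function $(\alpha,\omega)\mapsto\langle\nu_{\alpha,\omega},\Phi(\omega,\cdot)\rangle$ is real-analytic.
\end{maintheorem}

The next result shows that Theorem~\ref{th.A} is sharp.

\begin{maintheorem}\label{th.D}
Let $r\ge1$. There are two families with $J=X=[-1,1]$, two affine base branches, $\rho_\alpha=1$ and real-analytic $G_i$, which have the following properties.
\begin{enumerate}
\item The first satisfies \ref{A1}--\ref{A3}. The response of an observable $\phi(x)$ is $C^r$ only if $\phi$ is $C^r$, and $\alpha\mapsto\nu_{\alpha,\omega}$ is not $r$ times differentiable at $0$ in the norm of $C^r(X)^*$.
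\item The second satisfies \ref{A1}, \ref{A2} and $\sum_ip_i\lip(G_i)^s=2^{s-r}$ for all $s>0$. Each $T_\alpha$ has a unique physical measure $\mu_\alpha$, and $\alpha\mapsto\int x^r\,d\mu_\alpha$ is not $r$ times differentiable at $0$.
\end{enumerate}
\end{maintheorem}

So even for polynomial observables, the exponent $r$ in \ref{A3} cannot be replaced by a smaller one, and the inequality must be strict. Other counterexamples to linear response under average contraction are given in \cite{Z18,F26a}.

\subsection{Base maps with inducing schemes}\label{se.introind}

We now allow base maps for which the assumptions hold only after inducing. Let $X$ be compact and let $\bar\Omega\subset\Omega$ be a convex body. Suppose that the first return maps $\bar T_\alpha$ of $T_\alpha$ to $\bar\Omega\times X$ form a family as in Subsection~\ref{se.setup}. A bar marks the objects associated with this family. Suppose also that the return time $\tau_\alpha$ takes a value $\tau_i$, independent of $\alpha$, on the $i$-th branch. For $0\le k<\tau_i$ set
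\[
q_i(\alpha,\omega)=\bar\rho_\alpha(\omega)\,\bar p_i(\alpha,\omega),\qquad
O_{i,k}(\alpha,\omega,x)=T_\alpha^k\big(\bar\theta_i(\alpha,\omega),x\big).
\]
\begin{enumerate}[label={\textbf{(C\arabic*)}},ref={(C\arabic*)}]
\item\label{C1} \emph{The family $\bar T_\alpha$ satisfies \ref{A1}--\ref{A3}, the maps $q_i$ and $O_{i,k}$ have $C^r$ versions, and}
\[
\sum_{i\in\I}\|q_i\|_{C^r}\sum_{k<\tau_i}\big(1+\|O_{i,k}\|_{C^r}\big)^r<\infty .
\]
\end{enumerate}
Then $E(\alpha)=\int\tau_\alpha\,d\bar\eta_\alpha$ is finite, and the usual unfolding
\begin{equation}\label{eq.unfold}
\mu_\alpha=\frac1{E(\alpha)}\sum_{k\ge0}(T_\alpha^k)_*\big(\bar\mu_\alpha|_{\{\tau_\alpha>k\}}\big)
\end{equation}
is a $T_\alpha$-invariant probability measure.

\begin{maintheorem}\label{th.E}
Assume \ref{C1}. Then $\alpha\mapsto\int\Phi\,d\mu_\alpha$ is $C^r$ for every $\Phi\in C^r(\Omega\times X)$.
\end{maintheorem}

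Here \ref{C1} plays the role of the hypotheses on the unfolding operator in \cite[Theorem 7]{AB26}. It does not involve the sample measures.

\subsection{Applications}

\subsubsection{Bernoulli convolutions and affine systems}
For $\alpha,\beta\in(0,1)$, let $\nu_{\alpha,\beta}$ be the stationary measure of the two maps $x\mapsto\alpha x\mp(1-\alpha)$ of $[-1,1]$, chosen with probabilities $\beta$ and $1-\beta$.

\begin{maincorollary}\label{co.F}
\leavevmode
\begin{enumerate}
\item The map $(\alpha,\beta)\mapsto\nu_{\alpha,\beta}$ is $C^r$ from $(0,1)^2$ into $C^{r,\gamma}([-1,1])^*$, for all $r\ge1$ and $0<\gamma\le1$.
\item Let finitely many affine maps $x\mapsto P_i(\alpha)x+Q_i(\alpha)$ of $\R^d$ be chosen with probabilities $p_i(\alpha)>0$. Suppose that these data are $C^r$ on $J$ and that $\sum_ip_i\|P_i\|^r<1$. Let $\nu_\alpha$ be the stationary measure. Then $\alpha\mapsto\langle\nu_\alpha,\phi\rangle$ is $C^r$ for every $\phi\in C^r(\R^d)$ with $D^r\phi$ bounded.
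\end{enumerate}
\end{maincorollary}

To see this, take $\Omega=[0,1]$ and $\theta_i=p_1+\dots+p_{i-1}+p_i\omega$. The sample measures do not depend on $\omega$, the equation $\mathcal K\nu=\nu$ expresses stationarity, and Theorem~\ref{th.A} applies on compact convex sets of parameters. The first item improves \cite[Theorem 8]{AB26}; for $\beta=1/2$ and a single smooth observable, smoothness is elementary, as noted in \cite{F26b}. The second item contains the differentiability statement of \cite[Theorem 1.1]{F26a}.

\subsubsection{Solenoid with intermittency}
Let $\mathbb D\subset\R^2$ be the closed unit disk, fix $0<\lambda<1/2$, and put $e(\omega)=\frac12(\cos2\pi\omega,\sin2\pi\omega)$. On $[0,1]\times\mathbb D$ consider
\[
T_\alpha(\omega,x)=\big(f_\alpha(\omega),\,e(\omega)+\lambda x\big),\qquad
f_\alpha(\omega)=\begin{cases}\omega\big(1+(2\omega)^\alpha\big),&\omega\le1/2,\\ 2\omega-1,&\omega>1/2.\end{cases}
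\]
This is the version studied in \cite{AB26} of an example from \cite{AP08}. For $0<\alpha<1$ it has a unique physical measure $\mu_\alpha$. Let $\xi_*=\big(0,e(0)/(1-\lambda)\big)$ be the fixed point over the neutral point. Set $\mu_1=\delta_{\xi_*}$ and $R_\Phi(\alpha)=\int\Phi\,d\mu_\alpha$.

\begin{maintheorem}\label{th.G}
\leavevmode
\begin{enumerate}
\item If $\Phi$ is $C^r$, with $r\ge1$, then $R_\Phi$ is $C^r$ on $(0,1]$.
\item If $\Phi$ is real-analytic near $[0,1]\times\mathbb D$, then $R_\Phi$ extends holomorphically to a complex neighbourhood of $(0,1]$.
\item If $\lambda\le0.49$, then for every $\alpha_0\in(0,1)$ there is a Lipschitz $\Phi$ such that $R_\Phi$ is not differentiable at $\alpha_0$.
\end{enumerate}
\end{maintheorem}

In \cite[Theorem 9]{AB26} it is shown that $R_\Phi$ is differentiable on $(0,1)$ when $\Phi$ is $C^3$. Observables depending only on $\omega$ give statements about the maps $f_\alpha$ themselves. To our knowledge, analyticity and the existence of higher derivatives at $\alpha=1$ are new even in that case.

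Several ingredients of the proofs come from earlier work. We construct the sample measures by backward iteration \cite{DF99}. The moment condition \ref{A3} extends the one in \cite{F26a}. The use of complex weights with sum one follows Peres \cite{P91}. The change of variable at the neutral point is classical in parabolic dynamics \cite{M06}, and Wormell \cite{W21} has applied such complex methods to intermittent maps. The idea of treating $\alpha=1$ through the pole of the Riemann zeta function is due to Arima \cite{Ar26}.

\section{Invariant measures}

In this section we assume \ref{A1}--\ref{A3}, construct $\nu$, and prove the first item of Theorem~\ref{th.A}.

\subsection{Sample measures}
Let $a_n=\sup_y\sum_{\bi\in\I^n}p_\bi(y)\lip(G_\bi(y,\cdot))^r$. For concatenated words we have
\[
p_{\bi\mathbf j}(y)=p_\bi(y)\,p_{\mathbf j}(\vartheta_\bi y),\qquad
G_{\bi\mathbf j}(y,x)=G_\bi\big(y,G_{\mathbf j}(\vartheta_\bi y,x)\big).
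\]
Hence $(a_n)$ is submultiplicative, and by \ref{A3} it decays exponentially. Define
\[
\nu_y^{(n)}=(\mathcal K^n\delta_0)_y=\sum_{\bi\in\I^n}p_\bi(y)\,\delta_{G_\bi(y,0)} .
\]

\begin{lemma}\label{le.exist}
The measures $\nu_y^{(n)}$ converge in the Wasserstein distance $W_r$, uniformly in $y$. The limit $\nu_y$ is $W_r$-continuous in $y$ and satisfies $\mathcal K\nu=\nu$. The $r$-th moments of $\nu^{(n)}_y$ and $\nu_y$ are bounded uniformly in $n$ and $y$.
\end{lemma}

\begin{proof}
Couple $G_\bi(y,0)$ with $G_{\bi i}(y,0)$, giving this pair the weight $p_{\bi i}(y)$. Since $|G_i(y,0)|$ is uniformly bounded, we get $W_r(\nu_y^{(n)},\nu_y^{(n+1)})^r\le Ca_n$. This gives uniform convergence and the moment bounds. For fixed $n$, the atoms $G_\bi(y,0)$ are continuous in $y$ and uniformly bounded, and $\sum_\bi\sup p_\bi<\infty$. So $\nu^{(n)}$ is continuous, and hence so is $\nu$. Finally, test $\nu^{(n+1)}=\mathcal K\nu^{(n)}$ against a bounded continuous function and let $n\to\infty$.
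\end{proof}

\subsection{Skew-product measure}
Write $T_\alpha^n(\omega,x)=(f_\alpha^n(\omega),g^{(n)}_{\alpha,\omega}(x))$. The next lemma is standard and does not use \ref{A1}--\ref{A3}.

\begin{lemma}\label{le.unique}
Suppose that $\lip(g^{(n)}_{\alpha,\omega})\to0$ for $\eta_\alpha$-almost every $\omega$. Then there is at most one $T_\alpha$-invariant probability measure with marginal $\eta_\alpha$. If it exists and $\eta_\alpha$ is ergodic, its basin contains $\{\omega\}\times X$ for $\eta_\alpha$-almost every $\omega$.
\end{lemma}

\begin{proof}
Let $\mu$ be such a measure and let $\Phi$ be bounded and Lipschitz. By invariance,
\[
\Big|\int\Phi\,d\mu-\int\Phi(T_\alpha^n(\omega,0))\,d\eta_\alpha\Big|
\le\int\min\big\{2\|\Phi\|_{C^0},\ \lip(\Phi)\lip(g^{(n)}_{\alpha,\omega})|x|\big\}\,d\mu\longrightarrow0 .
\]
This determines $\mu$. If $\eta_\alpha$ is ergodic, every invariant probability measure absolutely continuous with respect to $\mu$ has marginal $\eta_\alpha$ and so equals $\mu$. Thus $\mu$ is ergodic. Almost every fibre then contains a generic point, and all orbits starting in that fibre are asymptotic.
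\end{proof}

Changing variables on each branch of $f_\alpha^n$ gives $\int\lip(g^{(n)}_{\alpha,\omega})^r\,d\eta_\alpha\le a_n$. Since $\sum a_n<\infty$, Lemma~\ref{le.unique} applies. The same change of variables gives
\[
\int\Phi(T_\alpha^n(\omega,0))\,d\eta_\alpha=\int\langle\nu^{(n)}_{\alpha,\omega},\Phi(\omega,\cdot)\rangle\,d\eta_\alpha\longrightarrow\int\Phi\,d\mu_\alpha
\]
for every bounded measurable $\Phi$ that is continuous in $x$. Applying this to $\Phi$ and to $\Phi\circ T_\alpha$ shows that $\mu_\alpha$ is invariant. This proves Theorem~\ref{th.A}(1).

\section{Estimates along backward orbits}\label{se.est}

Replacing $\I$ by $\I^N$ preserves \ref{A1}, \ref{A2} and the limit $\nu$. We may therefore assume that \ref{A3} holds with $N=1$. Choose $\delta>0$ and $0<\kappa<1$ such that the uniformly bounded functions $\ell_i(y)=\lip(G_i(y,\cdot))+\delta$ satisfy
\begin{equation}\label{eq.kappa}
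\sum_{i\in\I}p_i(y)\,\ell_i(y)^r\le\kappa^r\qquad\text{for all }y\in Y.
\end{equation}
For a word $\bi\in\I^n$ and a point $y$, define
\[
L_j=\prod_{s=1}^j\ell_{i_s}(y_{s-1}),\qquad H_j=\max_{j\le b\le n}\frac{L_b}{L_j},\qquad H=\max_{0\le j\le n}H_j .
\]
Note that $1\le H_j\le H$ and $L_j\le H$. We write $U\lesssim V$ if $U\le C(n+1)^CV$, where $C$ does not depend on $n$, the word, the points or the test function. For a map $u$ we put $|u|_k(y)=\max_{c\le k}\|D^cu(y)\|$.

\subsection{Base and weights}

\begin{lemma}\label{le.base}
For $\bi\in\I^n$ we have $|\vartheta_\bi|_r\lesssim1$.
\end{lemma}

\begin{proof}
Write $y_j=(\alpha,\omega_j)$. For $1\le c\le r$, the chain rule gives
\[
D^c\omega_j=D_\omega\theta_{i_j}(y_{j-1})\,D^c\omega_{j-1}+R_j,
\]
where $R_j$ is a universal polynomial in the derivatives of $\theta_{i_j}$ of order at most $c$ and those of $\omega_{j-1}$ of order less than $c$. By \ref{A1} and induction on $c$, we have $\|R_j\|\lesssim1$. By \ref{A2}, $\|D^c\omega_j\|\le\|D^c\omega_{j-1}\|+\|R_j\|$. Now sum over $j$.
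\end{proof}

\begin{lemma}\label{le.weights}
For every $y\in Y$,
\[
\sum_{\bi\in\I^n}|p_\bi|_r(y)\lesssim1\qquad\text{and}\qquad\sum_{\bi\in\I^n}|p_\bi|_r(y)\,L_nH^{r-1}\lesssim\kappa^n .
\]
\end{lemma}

\begin{proof}
Let $\pi_i=\|p_i\|_{C^r}/\sum_j\|p_j\|_{C^r}$. For $S\subset\{1,\dots,n\}$ set
\[
p_\bi^S=\prod_{j\in S}\pi_{i_j}\prod_{j\notin S}p_{i_j}(y_{j-1}).
\]
A derivative of order at most $r$ falls on at most $r$ factors of $p_\bi$. Hence Leibniz's rule and Lemma~\ref{le.base} give $|p_\bi|_r(y)\lesssim\sum_{\#S\le r}p^S_\bi$, a sum over at most $(n+1)^r$ sets. Summing successively over $i_n,\dots,i_1$ shows that $p^S$ is a probability vector on $\I^n$. This proves the first estimate.

Let $\mathbb E_S$ denote expectation with respect to $p^S$. Given $i_1,\dots,i_{j-1}$, the conditional expectation of $\ell_{i_j}(y_{j-1})^r$ is at most $\kappa^r$ if $j\notin S$, by \eqref{eq.kappa}. It is bounded by a constant if $j\in S$. Since $\#S\le r$, we obtain
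\[
\mathbb E_S\big[(L_b/L_a)^r\big]\le C\kappa^{r(b-a)}\qquad(0\le a\le b\le n).
\]
Summing over $a$ and $b$ gives $\mathbb E_S[H^r]\le C(n+1)^2$. By H\"older's inequality,
\[
\mathbb E_S[L_nH^{r-1}]\le\mathbb E_S[L_n^r]^{1/r}\,\mathbb E_S[H^r]^{(r-1)/r}\lesssim\kappa^n .\qedhere
\]
\end{proof}

\subsection{Fibre maps}
In the next lemma it is essential that each derivative costs at most one factor $H$. In the compact case, $D$ denotes the total derivative in $(y,x)$.

\begin{lemma}\label{le.fibre}
Let $\bi\in\I^n$. In the compact case,
\[
\|D^cG_\bi(y,x)\|\lesssim H^c\quad(1\le c\le r),\qquad
\|D^cD_xG_\bi(y,x)\|\lesssim L_nH^c\quad(0\le c<r).
\]
In the affine case, $G_\bi(y,x)=P_\bi(y)x+Q_\bi(y)$ with $|P_\bi|_r(y)\lesssim L_n$ and $|Q_\bi|_r(y)\lesssim H$.
\end{lemma}

\begin{proof}
Consider the compact case. Put $x_n=x$ and $x_{j-1}=G_{i_j}(y_{j-1},x_j)$, so that $x_0=G_\bi(y,x)$. We prove by induction on $c$ that
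\begin{equation}\label{eq.xj}
\|D^cx_j\|\lesssim H_jH^{c-1}\qquad(1\le c\le r,\ 0\le j\le n).
\end{equation}
By the chain rule,
\[
D^cx_{j-1}=D_xG_{i_j}(y_{j-1},x_j)\,D^cx_j+R_j,
\]
where $R_j$ is a sum of boundedly many terms. Each term is a derivative of $G_{i_j}$ applied to derivatives of $y_{j-1}$ and to $D^{c_1}x_j,\dots,D^{c_s}x_j$, where $s\ge0$, $1\le c_t<c$ and $\sum c_t\le c$. Since $1\le H_j\le H$, Lemma~\ref{le.base} and the induction hypothesis give $\|R_j\|\lesssim H_jH^{c-1}$. The first factor in the recursion has norm at most $L_j/L_{j-1}$, so
\[
\|D^cx_j\|\le\frac{L_n}{L_j}\|D^cx_n\|+\sum_{b=j+1}^n\frac{L_{b-1}}{L_j}\|R_b\| .
\]
Now $\|D^cx_n\|\le1$, $L_{b-1}\le L_b/\delta$ and $(L_b/L_j)H_b\le H_j$. This proves \eqref{eq.xj}, and with it the first estimate.

Next, $D_xG_\bi$ is the product of the $n$ matrices $D_xG_{i_j}(y_{j-1},x_j)$. The $j$-th matrix has norm at most $\ell_{i_j}(y_{j-1})$. By \eqref{eq.xj}, its derivative of order $1\le c'<r$ is $\lesssim H^{c'}\le\delta^{-1}\ell_{i_j}(y_{j-1})H^{c'}$. A derivative of order $c$ of the product has at most $n^c$ terms, each with at most $c$ differentiated factors. This gives the second estimate.

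In the affine case, $P_\bi=P_{i_1}(y_0)\cdots P_{i_n}(y_{n-1})$, and the derivatives of each factor are $\lesssim1$. The same use of Leibniz's rule gives $|P_\bi|_r\lesssim L_n$. Finally, $Q_\bi=\sum_{j=1}^nP_{i_1\dots i_{j-1}}(y)\,Q_{i_j}(y_{j-1})$ and $L_{j-1}\le H$.
\end{proof}

\subsection{Test functions}
The induction requires test functions that depend on an auxiliary variable. Given a convex body $Z$, integers $k,w\ge0$ and a possibly vector-valued $\Psi\in C^k(Z\times X)$, set
\begin{equation}\label{eq.bracket}
[\Psi]_{k,w}(z)=\max_{a+b\le k}\ \sup_{x\in X}\ (1+|x|)^{b-w}\|D_z^aD_x^b\Psi(z,x)\| .
\end{equation}
Let $\mathcal S^k(Z)$ be the space of those $\Psi$ for which $[\Psi]_{k,r}$ is bounded on $Z$. In the compact case the weights are harmless and $\mathcal S^k(Z)=C^k(Z\times X)$. Constants below may depend on $\dim Z$.

Let $1\le k\le r$ and let $\Psi\in\mathcal S^k(Z)$ be real-valued. For $\bi\in\I^n$ and $i\in\I$, write $u=G_i(y_n,x)$ and define
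\begin{align*}
A_\bi(y,z,x)&=D_x\big[\Psi(z,G_\bi(y,x))\big],\\
\Xi_{\bi,i}(y,z,x)&=p_\bi(y)\Big\{\Big(\int_0^1A_\bi(y,z,tu)\,u\,dt\Big)Dp_i(y_n)\\
&\qquad\qquad+p_i(y_n)\,A_\bi(y,z,u)\,(D_yG_i)(y_n,x)\Big\}\,D\vartheta_\bi(y).
\end{align*}
Thus $\Xi_{\bi,i}$ takes values in the linear forms on the tangent space of $Y$. Note that
\begin{equation}\label{eq.ftc}
\int_0^1A_\bi(y,z,tu)\,u\,dt=\Psi(z,G_{\bi i}(y,x))-\Psi(z,G_\bi(y,0)).
\end{equation}

\begin{lemma}\label{le.xi}
We have $\Xi_{\bi,i}\in\mathcal S^{k-1}(Y\times Z)$ and
\begin{equation}\label{eq.xisum}
\sum_{\bi\in\I^n}\sum_{i\in\I}[\Xi_{\bi,i}]_{k-1,r}(y,z)\lesssim\kappa^n\,[\Psi]_{k,r}(z).
\end{equation}
Moreover, $\sum_{\bi\in\I^n}\sum_{i\in\I}\sup_{Y\times Z}[\Xi_{\bi,i}]_{k-1,r}<\infty$ for each fixed $n$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq.A}
[A_\bi]_{k-1,r-1}(y,z)\lesssim L_nH^{r-1}[\Psi]_{k,r}(z).
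\end{equation}
We have $A_\bi=(D_x\Psi)(z,G_\bi)\,D_xG_\bi$. In the compact case, Lemma~\ref{le.fibre} shows that a derivative of order $c$ of the first factor is $\lesssim H^c[\Psi]_{k,r}(z)$, and that a derivative of order $c'$ of the second is $\lesssim L_nH^{c'}$. Since $c+c'\le r-1$, we get \eqref{eq.A}. In the affine case, $[D_x\Psi]_{k-1,r-1}\le[\Psi]_{k,r}$. Lemmas~\ref{le.fibre} and~\ref{le.calc} then bound $[\,\cdot\,]_{k-1,r-1}$ of the first factor by $H^{r-1}[\Psi]_{k,r}(z)$, in the sense of $\lesssim$. The second factor satisfies $[P_\bi]_{k-1,0}\lesssim L_n$, and \eqref{eq.A} follows again.

By Lemmas~\ref{le.base} and~\ref{le.calc}, the function $A_\bi(y,z,tu)$ also satisfies \eqref{eq.A}, uniformly in $t\in[0,1]$ and $i\in\I$. The remaining factors of $\Xi_{\bi,i}$ are $C^{r-1}$ and satisfy
\[
[u]_{k-1,1}+[(D_yG_i)(y_n,x)]_{k-1,1}+|D\vartheta_\bi|_{k-1}\lesssim1,
\]
\[
|p_i\circ\vartheta_\bi|_{k-1}+|(Dp_i)\circ\vartheta_\bi|_{k-1}\lesssim\|p_i\|_{C^r}.
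\]
The product rule in Lemma~\ref{le.calc} now gives
\[
[\Xi_{\bi,i}]_{k-1,r}(y,z)\lesssim|p_\bi|_r(y)\,\|p_i\|_{C^r}\,L_nH^{r-1}[\Psi]_{k,r}(z).
\]
So \eqref{eq.xisum} follows from Lemma~\ref{le.weights}. For fixed $n$, the quantities $L_n$ and $H$ are bounded and $\sum_{\bi\in\I^n}\|p_\bi\|_{C^r}<\infty$. This gives the last assertion.
\end{proof}

\section{Response of higher order}

\subsection{Sample measures}
We keep the conventions of Section~\ref{se.est}. For $\Psi\in\mathcal S^0(Z)$ define
\[
F_\Psi(y,z)=\langle\nu_y,\Psi(z,\cdot)\rangle .
\]
The measure $\delta_z\otimes\nu_y$ is $W_r$-continuous in $(y,z)$. Hence, by Lemma~\ref{le.exist},
\begin{equation}\label{eq.k0}
F_\Psi\text{ is continuous}\qquad\text{and}\qquad|F_\Psi(y,z)|\le C[\Psi]_{0,r}(z).
\end{equation}
The next lemma is the linear response formula for the sample measures.

\begin{lemma}\label{le.formula}
If $\Psi\in\mathcal S^1(Z)$, then $F_\Psi$ is $C^1$, with $D_zF_\Psi=F_{D_z\Psi}$ and
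\begin{equation}\label{eq.formula}
D_yF_\Psi(y,z)=\sum_{n=0}^\infty\sum_{\bi\in\I^n}\sum_{i\in\I}\big\langle\nu_{\vartheta_{\bi i}(y)},\Xi_{\bi,i}(y,z,\cdot)\big\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The formula for $D_zF_\Psi$ follows from dominated convergence, and this derivative is continuous by \eqref{eq.k0}. Now fix $z$, put $\phi=\Psi(z,\cdot)$, and consider
\[
F^{(l)}(y)=\langle\nu_y^{(l)},\phi\rangle=\sum_{\mathbf j\in\I^l}\ \prod_{s=1}^lp_{j_s}(y_{s-1})\ \phi\big(G_{j_1}(y_0,\cdot)\circ\dots\circ G_{j_l}(y_{l-1},\cdot)(0)\big).
\]
By \ref{A1}, this series converges absolutely in $C^1(Y)$. We differentiate each term through each of the arguments $y_0,\dots,y_{l-1}$.

The argument $y_n$ occurs only in $p_i(y_n)$ and $G_i(y_n,\cdot)$, where $i=j_{n+1}$. Its derivative is $D\vartheta_\bi(y)$, where $\bi=(j_1,\dots,j_n)$. Summation over the last $l-n-1$ symbols is integration against $\nu^{(l-n-1)}_{\vartheta_{\bi i}(y)}$. So the contribution of $y_n$ is the sum over $\bi$ and $i$ of the integrals, against this measure, of
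\[
p_\bi(y)\big\{\phi(G_{\bi i}(y,x))\,Dp_i(y_n)+p_i(y_n)\,A_\bi(y,z,G_i(y_n,x))\,(D_yG_i)(y_n,x)\big\}D\vartheta_\bi(y).
\]
Since $\sum_iDp_i=0$, we may subtract $\phi(G_\bi(y,0))$ from $\phi(G_{\bi i}(y,x))$ without changing the sum. By \eqref{eq.ftc}, this gives
\[
DF^{(l)}(y)=\sum_{n=0}^{l-1}\sum_{\bi\in\I^n}\sum_{i\in\I}\big\langle\nu^{(l-n-1)}_{\vartheta_{\bi i}(y)},\Xi_{\bi,i}(y,z,\cdot)\big\rangle .
\]

By Lemma~\ref{le.exist}, each term is bounded by $C[\Xi_{\bi,i}]_{0,r}(y,z)$ and converges to the corresponding term of \eqref{eq.formula} as $l\to\infty$. By \eqref{eq.xisum}, the derivatives $DF^{(l)}$ are therefore uniformly bounded and converge pointwise to the right-hand side $U(y,z)$ of \eqref{eq.formula}. The function $U$ is continuous: its terms are continuous by \eqref{eq.k0}, and by Lemma~\ref{le.xi} both the inner sums and the sum over $n$ converge uniformly. Passing to the limit in the fundamental theorem of calculus, we obtain
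\[
F_\Psi(y',z)-F_\Psi(y,z)=\int_0^1U\big(y+t(y'-y),z\big)(y'-y)\,dt .
\]
Hence $D_yF_\Psi=U$.
\end{proof}

\begin{proposition}\label{pr.main}
Let $0\le k\le r$ and let $Z$ be any convex body. For every $\Psi\in\mathcal S^k(Z)$, the function $F_\Psi$ is $C^k$ on $Y\times Z$, and
\[
|F_\Psi|_k(y,z)\le C[\Psi]_{k,r}(z).
\]
\end{proposition}

\begin{proof}
We argue by induction on $k$, for all $Z$ simultaneously. The case $k=0$ is \eqref{eq.k0}. Let $k\ge1$. Since $[D_z\Psi]_{k-1,r}\le[\Psi]_{k,r}$, the function $D_zF_\Psi=F_{D_z\Psi}$ is $C^{k-1}$ and satisfies the required bound.

The general term of \eqref{eq.formula} is
\[
U_{\bi,i}(y,z)=F_{\Xi_{\bi,i}}\big(\vartheta_{\bi i}(y),(y,z)\big).
\]
Apply the induction hypothesis, with $Y\times Z$ in place of $Z$, to the components of $\Xi_{\bi,i}$. Together with Lemma~\ref{le.base}, it shows that $U_{\bi,i}$ is $C^{k-1}$ and
\[
|U_{\bi,i}|_{k-1}(y,z)\lesssim[\Xi_{\bi,i}]_{k-1,r}(y,z).
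\]
By Lemma~\ref{le.xi}, for fixed $n$ the sum $U_n=\sum_{\bi\in\I^n}\sum_iU_{\bi,i}$ converges in $C^{k-1}$, and
\[
|U_n|_{k-1}(y,z)\le C(n+1)^C\kappa^n[\Psi]_{k,r}(z).
\]
Thus $D_yF_\Psi=\sum_nU_n$ is $C^{k-1}$ and satisfies the required bound.
\end{proof}

Theorem~\ref{th.A}(2) follows by taking $Z=\Omega$ and $\Psi=\Phi$, and then setting $z=\omega$.

To prove Theorem~\ref{th.A}(3), note that $B\phi(y)=\langle\nu_y,\phi\rangle$ defines a bounded operator $B:C^r(X)\to C^r(Y)$. For a multi-index $a$ with $|a|\le r$, let $\nu_y^a$ be the functional $\phi\mapsto\partial^a(B\phi)(y)$. The unit ball of $C^{r,\gamma}(X)$ is relatively compact in $C^r(X)$, so its image under $\partial^aB$ is equicontinuous. This says that $y\mapsto\nu^a_y$ is continuous in the norm of $C^{r,\gamma}(X)^*$. For $|a|<r$ and a coordinate vector $e_j$, the identity
\[
\nu^a_{y+te_j}-\nu^a_y=\int_0^t\nu^{a+e_j}_{y+se_j}\,ds
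\]
holds when tested against any $\phi$, and hence holds in $C^{r,\gamma}(X)^*$. So the $\nu^a$ are the partial derivatives of $\nu$ in this space. This completes the proof of Theorem~\ref{th.A}.

\subsection{Skew-product measure}
We prove Corollary~\ref{co.B}. Let $\psi_\alpha(\omega)=\langle\nu_{\alpha,\omega},\Phi(\omega,\cdot)\rangle$. By Theorem~\ref{th.A} and uniform continuity, $\alpha\mapsto\psi_\alpha$ is a $C^r$ map into $C^0(\Omega)$. We have $\int\Phi\,d\mu_\alpha=\int\psi_\alpha\rho_\alpha\,dm$, and this pairing is a bounded bilinear form on $C^0(\Omega)\times L^1(m)$. Both assertions follow from the product rule.

\subsection{Analytic dependence}
Theorem~\ref{th.C} follows from the next proposition by setting $z=\omega$. For a convex body $K$, let $K^\varepsilon$ denote its open complex $\varepsilon$-neighbourhood.

\begin{proposition}\label{pr.an}
Assume \ref{B1}--\ref{B2}, and let $\hat X$ be a complex neighbourhood of $X$. There are a complex neighbourhood $\hat Y$ of $Y$ and $C>0$ with the following property. If $\hat Z$ is a complex open set and $\Psi$ is bounded and holomorphic on $\hat Z\times\hat X$, then $F_\Psi$ extends holomorphically to $\hat Y\times\hat Z$, and $|F_\Psi|\le C\sup|\Psi|$ there.
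\end{proposition}

\begin{proof}
By Cauchy's estimates, on slightly smaller neighbourhoods the first and second derivatives of $\theta_i$ and $G_i$ are uniformly bounded, and $\sum_i\sup\|Dp_i\|<\infty$. Hence there are $\sigma<1$ and $\varepsilon_3>0$ such that $X^{2\varepsilon_3}\subset\hat X$ and
\[
\|D_\omega\theta_i\|\le\sigma,\qquad\|D_xG_i\|\le\sigma\qquad\text{on }J^{\varepsilon_3}\times\Omega^{\varepsilon_3}\times X^{\varepsilon_3}.
\]
Let $\hat Y=J^{\varepsilon_1}\times\Omega^{\varepsilon_2}$, with $\varepsilon_1,\varepsilon_2<\varepsilon_3$. Comparing with the nearest real point gives
\[
\theta_i(\hat Y)\subset\Omega^{\sigma\varepsilon_2+C\varepsilon_1},\qquad
G_i(\hat Y\times X^{\varepsilon_3})\subset X^{\sigma\varepsilon_3+C(\varepsilon_1+\varepsilon_2)},
\]
and $b=\sup_{\hat Y}\sum_i|p_i|\le1+C(\varepsilon_1+\varepsilon_2)$. Choose first $\varepsilon_2$ and then $\varepsilon_1$ so small that $\vartheta_i(\hat Y)\subset\hat Y$, $G_i(\hat Y\times X^{\varepsilon_3})\subset X^{\varepsilon_3}$ and $b\sigma<1$.

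The functions $F^{(n)}(y,z)=\sum_{\bi\in\I^n}p_\bi(y)\Psi(z,G_\bi(y,0))$ are then holomorphic on $\hat Y\times\hat Z$. By the identity theorem, $\sum_ip_i=1$ on $\hat Y$. Therefore
\[
|F^{(n+1)}-F^{(n)}|=\Big|\sum_{\bi\in\I^n}\sum_{i\in\I}p_{\bi i}(y)\big[\Psi(z,G_{\bi i}(y,0))-\Psi(z,G_\bi(y,0))\big]\Big|\le C(b\sigma)^n\sup|\Psi| .
\]
So $F^{(n)}$ converges uniformly. For real $y$ its limit is $F_\Psi$.
\end{proof}

\subsection{Optimality}
We prove Theorem~\ref{th.D}. In both examples $\Omega=[0,1]$, and the base map has two increasing affine branches, with constant weights $p_0=1-2^{-r}$ and $p_1=2^{-r}$.

For the first family let $G_0=G_1=(x+\alpha)/2$. Then $\nu_{\alpha,\omega}=\delta_\alpha$, so the response of $\phi$ is $\phi(\alpha)$. If $\alpha\mapsto\delta_\alpha$ were $r$ times differentiable at $0$ in $C^r(X)^*$, we would have
\[
\sup_{\|\phi\|_{C^r}\le1}\Big|\frac{\phi^{(r-1)}(\alpha)-\phi^{(r-1)}(0)}{\alpha}-\phi^{(r)}(0)\Big|\longrightarrow0\qquad\text{as }\alpha\to0 .
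\]
But $\phi(x)=(\alpha/2\pi)^r\cos(2\pi x/\alpha-r\pi/2)$ has $\|\phi\|_{C^r}\le1$, and it makes the expression inside the supremum equal to $1$.

For the second family let $G_0=\alpha$ and $G_1=h(x)=2x/(1+x^2)$. Then $\lip(G_0)=0$ and $\lip(G_1)=2$, so $\sum_ip_i\lip(G_i)^s=2^{s-r}$. The measure $\nu_\alpha=p_0\sum_{n\ge0}2^{-rn}\delta_{h^n(\alpha)}$ satisfies $\nu_\alpha=p_0\delta_\alpha+p_1h_*\nu_\alpha$. Hence $\mu_\alpha=m\otimes\nu_\alpha$ is invariant. Almost every orbit meets the constant fibre map, so $\mu_\alpha$ is the unique physical measure by Lemma~\ref{le.unique}. Writing $\alpha=\tanh a$, we have $h^n(\alpha)=\tanh(2^na)$, and so
\[
R(\alpha)=\int x^r\,d\mu_\alpha=p_0\sum_{n\ge0}2^{-rn}\tanh^r(2^na).
\]
Let $a>0$ be small. Each term of the sum with $2^na\le1$ lies between $(a\tanh1)^r$ and $a^r$. The other terms add up to $O(a^r)$. Thus $R(\alpha)\asymp\alpha^r\log(1/\alpha)$ as $\alpha\downarrow0$. This is incompatible with a Taylor expansion of order $r$ at $0$.

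\section{Base maps with inducing schemes}

\subsection{Unfolding}
We prove Theorem~\ref{th.E}. Changing variables in \eqref{eq.unfold} on each branch of the induced base map gives
\begin{equation}\label{eq.I}
E(\alpha)\int\Phi\,d\mu_\alpha=I_\Phi(\alpha):=\sum_{i\in\I}\sum_{k<\tau_i}\int_{\bar\Omega}q_i(y)\,\big\langle\bar\nu_{\bar\vartheta_i(y)},\Phi\circ O_{i,k}(y,\cdot)\big\rangle\,dm(\omega),
\end{equation}
where $y=(\alpha,\omega)$. Apply Proposition~\ref{pr.main} to the induced family, with $Z=J\times\bar\Omega$ and $\Psi=\Phi\circ O_{i,k}$. The maps $\bar\vartheta_i$ are uniformly bounded in $C^r$. So the term $(i,k)$ of \eqref{eq.I} is a $C^r$ function of $\alpha$, with norm at most
\begin{equation}\label{eq.term}
C\,\|q_i\|_{C^r}\,\|\Phi\circ O_{i,k}\|_{C^r}.
\end{equation}
We have $\|\Phi\circ O_{i,k}\|_{C^r}\le C\|\Phi\|_{C^r}(1+\|O_{i,k}\|_{C^r})^r$. Hence, by \ref{C1}, the series converges in $C^r(J)$. The same holds for $E=I_1\ge1$, and the theorem follows.

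\subsection{Application: solenoid with intermittency}

Let $\bar\Omega=[1/2,1]$. Denote by $v_{\alpha,0}$ and $v_{\alpha,1}$ the left and right inverse branches of $f_\alpha$, and put $t_n(\alpha,\omega)=v_{\alpha,0}^n(\omega)$. The first return map of $f_\alpha$ to $\bar\Omega$ has inverse branches and return times
\[
\bar\theta_n=\tfrac12(1+t_n),\qquad\tau_n=n+1\qquad(n\ge0),
\]
and $0<\partial_\omega\bar\theta_n\le1/2$.

We use the following classical facts \cite{T80,Y99}. For every $\alpha>0$, the return map has an ergodic invariant probability measure $\bar\eta_\alpha=\bar\rho_\alpha m$ whose density is bounded away from $0$ and $\infty$. In particular, every $L^1$ fixed point of its transfer operator is a multiple of $\bar\rho_\alpha$. For $\alpha<1$ the return time is integrable, and unfolding $\bar\eta_\alpha$ gives an ergodic $f_\alpha$-invariant probability measure equivalent to $m$. By Lemma~\ref{le.unique}, the measure \eqref{eq.unfold} is then the physical measure of $T_\alpha$.

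Fix $\alpha_0\in(0,1]$. Below, $\Delta$ is a complex disk centred at $\alpha_0$ and $U=\bar\Omega^\varepsilon$. Both will be shrunk finitely many times.

\subsubsection{Induced map}

\begin{lemma}\label{le.tn}
For small $\Delta$ and $U$, all the functions $t_n$ extend holomorphically to $\Delta\times U$. On this set, for $n\ge1$,
\[
|t_n|\le Cn^{-3/4},\qquad|\partial_\omega t_n|\le Cn^{-7/4},\qquad\big|t_n-\tfrac12(\alpha n)^{-1/\alpha}\big|\le Cn^{-7/4}.
\]
\end{lemma}

\begin{proof}
In the coordinate $w=(2t)^\alpha$, the left branch of $f_\alpha$ is $w\mapsto w(1+w)^\alpha$. For $|\alpha-\alpha_0|\le\alpha_0/4$, this germ has an inverse $w-\alpha w^2+O(w^3)$, which is jointly holomorphic in $(\alpha,w)$ for $w$ in a fixed disk about $0$. In the coordinate $u=1/w$, the inverse takes the form
\begin{equation}\label{eq.fatou}
u\longmapsto u+\alpha+h(\alpha,u),\qquad|h|\le K/|u|,\qquad|\partial_uh|\le K/|u|^2\qquad(|u|>M).
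\end{equation}
We may take $M>4K/\alpha_0$. Then \eqref{eq.fatou} preserves the half-plane $\{\re u>M\}$, and on it the real part increases by at least $\alpha_0/2$ at each step.

Since $t_n(\alpha_0,\cdot)\to0$ uniformly, there is $n_0$ such that $u_{n_0}=(2t_{n_0})^{-\alpha}$ exceeds $M+1$ on $\{\alpha_0\}\times\bar\Omega$. By the implicit function theorem, $t_0,\dots,t_{n_0}$ are real-analytic and positive near this set. So we can choose $\Delta$ and $U$ such that these functions and $u_{n_0}$ are holomorphic near the closure of $\Delta\times U$, with $\re u_{n_0}>M$ and $\re(1/\alpha)\ge9/10$ there.

For $n>n_0$, define $u_n$ by iterating \eqref{eq.fatou}, and set $t_n=\frac12u_n^{-1/\alpha}$, using the principal branch. This extends the real function $t_n$. We have $\re u_n\ge cn$ for some $c>0$. Summing \eqref{eq.fatou} and multiplying its derivatives, we get
\[
u_n=\alpha n+O(\log n),\qquad
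\partial_\omega u_n=\partial_\omega u_{n_0}\prod_{j=n_0}^{n-1}\big(1+O(j^{-2})\big)=O(1).
\]
Hence $t_n=\frac12(\alpha n)^{-1/\alpha}\big(1+O(n^{-1}\log n)\big)$ and $\partial_\omega t_n=-t_n\,\partial_\omega u_n/(\alpha u_n)$. Since $|(\alpha n)^{-1/\alpha}|\le Cn^{-9/10}$, the three estimates follow.
\end{proof}

\begin{lemma}\label{le.rho}
For small $\Delta$ and $U$, we have $\bar\theta_n(\Delta\times U)\subset U$ for all $n$, and $\bar\rho_\alpha(\omega)$ extends to a bounded holomorphic function on $\Delta\times U$.
\end{lemma}

\begin{proof}
The maps $\bar\theta_n$ are uniformly bounded and holomorphic, and $|\partial_\omega\bar\theta_n|\le1/2$ at real points. By Cauchy's estimates, we may take $\varepsilon$ and then $\Delta$ so small that $|\partial_\omega\bar\theta_n|\le2/3$ on $\Delta\times U$ and $\bar\theta_n(\Delta\times U)\subset\bar\Omega^{3\varepsilon/4}$ for all $n$.

Let $\mathcal H$ be the Banach space of bounded holomorphic functions on $U$, and let
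\[
\mathcal L_\alpha h=\sum_{n\ge0}\partial_\omega\bar\theta_n(\alpha,\cdot)\;h\circ\bar\theta_n(\alpha,\cdot).
\]
By Lemma~\ref{le.tn}, the function $\mathcal L_\alpha h(\omega)$ is jointly holomorphic and bounded by $C\|h\|$. So $\alpha\mapsto\mathcal L_\alpha$ is holomorphic in operator norm. Each $\mathcal L_\alpha$ is compact by Montel's theorem, because it only uses the values of $h$ on $\bar\Omega^{3\varepsilon/4}$. Also $\int_{\bar\Omega}\mathcal L_\alpha h\,dm=\int_{\bar\Omega}h\,dm$ for real $\alpha$, and hence for all $\alpha\in\Delta$.

It follows that $I-\mathcal L_{\alpha_0}$ is not onto. By the Fredholm alternative, it has a nonzero kernel. Every element of this kernel restricts to a multiple of $\bar\rho_{\alpha_0}$ on $\bar\Omega$. Thus $\bar\rho_{\alpha_0}\in\mathcal H$, and $I-\mathcal L_{\alpha_0}$ is injective, hence invertible, on the subspace $\mathcal H_0$ of functions with zero integral over $\bar\Omega$. After shrinking $\Delta$, the function
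\[
\bar\rho_{\alpha_0}+\big((I-\mathcal L_\alpha)|_{\mathcal H_0}\big)^{-1}(\mathcal L_\alpha-I)\bar\rho_{\alpha_0}\in\mathcal H
\]
is bounded and holomorphic in $\alpha$. It is fixed by $\mathcal L_\alpha$ and has integral $1$, so it equals $\bar\rho_\alpha$ for real $\alpha$.
\end{proof}

Let $J\subset\Delta\cap\R$ be a compact interval with $\alpha_0$ in its interior. The functions $q_n=\bar\rho_\alpha(\bar\theta_n)\,\partial_\omega\bar\theta_n$ are holomorphic on $\Delta\times U$, with
\begin{equation}\label{eq.qn}
|q_n|\le C(n+1)^{-7/4}.
\end{equation}
The same holds for $\bar p_n=q_n/\bar\rho_\alpha$ on a smaller neighbourhood of $J\times\bar\Omega$, on which $|\bar\rho_\alpha|$ is bounded below. The orbit maps are $O_{n,0}=(\bar\theta_n,x)$ and $O_{n,k}=(t_{n+1-k},z_{n,k})$ for $1\le k\le n$, where
\[
z_{n,k}=\lambda^kx+\lambda^{k-1}e(\bar\theta_n)+\sum_{j=1}^{k-1}\lambda^{k-1-j}e(t_{n+1-j}).
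\]
The induced fibre maps are $\bar G_n=z_{n,n+1}$. Since $e$ is entire, all these maps are holomorphic and uniformly bounded on $\Delta\times U\times\mathbb D^1$, where $\mathbb D^1$ is the complex $1$-neighbourhood of $\mathbb D$. Moreover, $\lip(\bar G_n(y,\cdot))=\lambda^{n+1}$. So the induced family satisfies \ref{B1}--\ref{B2}.

\subsubsection{Smooth and analytic observables}
We prove the first two items of Theorem~\ref{th.G} near $\alpha_0$. Put $\Phi_0=\Phi-\Phi(\xi_*)$. By \eqref{eq.I},
\begin{equation}\label{eq.R}
R_\Phi(\alpha)=\Phi(\xi_*)+\frac{I_{\Phi_0}(\alpha)}{E(\alpha)}\qquad(\alpha\in J,\ \alpha<1).
\end{equation}
We treat the numerator and the denominator separately.

\medskip\noindent\emph{The numerator.}
Let $x_*=e(0)/(1-\lambda)$. Since $x_*=\lambda^kx_*+\sum_{j=0}^{k-1}\lambda^{k-1-j}e(0)$, we have
\[
z_{n,k}-x_*=\lambda^k(x-x_*)+\lambda^{k-1}\big(e(\bar\theta_n)-e(0)\big)+\sum_{j=1}^{k-1}\lambda^{k-1-j}\big(e(t_{n+1-j})-e(0)\big).
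\]
By Lemma~\ref{le.tn}, on $\Delta\times U\times\mathbb D^1$ we therefore have, for $0\le k\le n$,
\begin{equation}\label{eq.eps}
|O_{n,k}-\xi_*|\le C\epsilon_{n,k},\qquad\text{where }\epsilon_{n,k}=\lambda^k+(n+1-k)^{-3/4}.
\end{equation}
Note that $\sum_{k=0}^n\epsilon_{n,k}\le C(n+1)^{1/4}$, so that
\begin{equation}\label{eq.summ}
\sum_{n\ge0}(n+1)^{-7/4}\sum_{k=0}^n\epsilon_{n,k}<\infty .
\end{equation}

Suppose that $\Phi$ is $C^r$. By Cauchy's estimates, \eqref{eq.qn} and \eqref{eq.eps} also hold for the $C^r$ norms on the real domains. Since $r\ge1$ and $\Phi_0(\xi_*)=0$, it follows that $\|\Phi_0\circ O_{n,k}\|_{C^r}\le C\epsilon_{n,k}$. By \eqref{eq.term} and \eqref{eq.summ}, the series defining $I_{\Phi_0}$ converges in $C^r(J)$.

Suppose instead that $\Phi$ is real-analytic. Then it extends holomorphically, with bounded derivative, to a convex complex neighbourhood $W$ of $[0,1]\times\mathbb D$. The maps $O_{n,k}$ are uniformly Lipschitz near $J\times\bar\Omega\times\mathbb D$, and they send this set into $[0,1]\times\mathbb D$. So they all send one fixed complex neighbourhood of it into $W$, and there $|\Phi_0\circ O_{n,k}|\le C\epsilon_{n,k}$. We now apply Proposition~\ref{pr.an} and use that the maps $\bar\vartheta_n$ are uniformly Lipschitz as well. It follows that the term $(n,k)$ of $I_{\Phi_0}$ extends holomorphically to a fixed neighbourhood of $J$, where it is bounded by $C(n+1)^{-7/4}\epsilon_{n,k}$. By \eqref{eq.summ}, $I_{\Phi_0}$ is holomorphic near $J$.

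\medskip\noindent\emph{The denominator.}
Up to a null set, $\{\tau_\alpha>n\}=[\frac12,\bar\theta_n(\alpha,1)]$. The measure of this interval extends holomorphically to $\Delta$. By Lemmas~\ref{le.tn} and~\ref{le.rho}, uniformly on $\Delta$ and for $n\ge1$,
\[
\int_{1/2}^{\bar\theta_n(\alpha,1)}\bar\rho_\alpha(t)\,dt=\tfrac12\bar\rho_\alpha(\tfrac12)\,t_n(\alpha,1)+O(n^{-3/2})=\tfrac14\bar\rho_\alpha(\tfrac12)(\alpha n)^{-1/\alpha}+O(n^{-3/2}).
\]
Summing over $n$ gives, for real $\alpha<1$ in $\Delta$,
\[
E(\alpha)=\tfrac14\,\bar\rho_\alpha(\tfrac12)\,\alpha^{-1/\alpha}\,\zeta(1/\alpha)+E_0(\alpha),
\]
where $\zeta$ is the Riemann zeta function and $E_0$ is holomorphic on $\Delta$. If $\alpha_0<1$, the right-hand side is holomorphic and nonzero near $\alpha_0$, since $E(\alpha_0)\ge1$. If $\alpha_0=1$, it has a simple pole at $\alpha_0$, since $\bar\rho_1(\frac12)>0$. In both cases $1/E$ extends holomorphically near $\alpha_0$.

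When $\alpha_0=1$ this extension vanishes at $1$, so \eqref{eq.R} remains valid at $\alpha=1$. This proves the first two items of Theorem~\ref{th.G}.

\subsubsection{Lipschitz observables}
Let $\lambda\le0.49$ and $\alpha_0\in(0,1)$, and take $J\subset(0,1)$. The observable will be the fibrewise distance to the attractor of $T_{\alpha_0}$. The argument has three steps.

\medskip\noindent\emph{Step 1: the observable.}
For $\omega\in[0,1]$ and $\ba\in\{0,1\}^{\mathbb N}$, set $\omega_0=\omega$, $\omega_j=v_{\alpha,a_j}(\omega_{j-1})$ and
\[
\Pi_\alpha(\omega,\ba)=\sum_{j\ge1}\lambda^{j-1}e(\omega_j).
\]
Both branches are $C^1$ in $(\alpha,\omega)$, with $\omega$-derivative in $(0,1]$. Indeed, $v_{\alpha,1}(\omega)=(1+\omega)/2$, and with $t=v_{\alpha,0}(\omega)$ we have
\begin{equation}\label{eq.dv}
\partial_\omega v_{\alpha,0}=\frac1{1+(1+\alpha)(2t)^\alpha},\qquad
\partial_\alpha v_{\alpha,0}=-\frac{t(2t)^\alpha\log(2t)}{1+(1+\alpha)(2t)^\alpha}.
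\end{equation}
Hence $|\partial_\omega\omega_j|\le1$ and $|\partial_\alpha\omega_j|\le Cj$. So $\Pi$ is $C^1$ in $(\alpha,\omega)$, and its derivatives are continuous in $(\alpha,\omega,\ba)$ and bounded by a constant $C_1$. Define
\[
\Lambda_\omega=\{\Pi_{\alpha_0}(\omega,\ba):\ba\in\{0,1\}^{\mathbb N}\},\qquad\Phi(\omega,x)=\dist(x,\Lambda_\omega).
\]
The function $\Phi$ is nonnegative and Lipschitz.

For $\omega\in\bar\Omega$, let $\mathbb P_{\alpha,\omega}$ be the probability measure on $\{0,1\}^{\mathbb N}$ that gives the cylinder $[\bn]=[0^{n_1}1\cdots0^{n_k}1]$ the mass $\bar p_\bn(\alpha,\omega)>0$, for every word $\bn=(n_1,\dots,n_k)$. The formula for $\bar G_n$ shows that
\begin{equation}\label{eq.cyl}
|\Pi_\alpha(\omega,\ba)-\bar G_\bn(\alpha,\omega,0)|\le C\lambda^k\qquad\text{for }\ba\in[\bn].
\end{equation}
By Lemma~\ref{le.exist}, $\bar\nu_{\alpha,\omega}$ is therefore the law of $\Pi_\alpha(\omega,\cdot)$ under $\mathbb P_{\alpha,\omega}$. In particular, the set $\{\Phi=0\}$ carries $\bar\mu_{\alpha_0}$. This set is forward invariant under $T_{\alpha_0}$, so $R_\Phi(\alpha_0)=0$. Thus $\alpha_0$ is a minimum of $R_\Phi$, and differentiability at $\alpha_0$ would imply
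\begin{equation}\label{eq.contra}
\int_0^tR_\Phi(\alpha_0+s)\,ds=o(t^2)\qquad\text{as }t\downarrow0 .
\end{equation}

\medskip\noindent\emph{Step 2: a moving point cannot stay close to $\Lambda_\omega$.}
With $t=v_{\alpha,0}(\omega)$ and $\alpha\le1$, we have
\[
v_{\alpha,1}(\omega)-v_{\alpha,0}(\omega)=\tfrac12-\tfrac12t\big(1-(2t)^\alpha\big)\in\big[\tfrac7{16},\tfrac12\big],
\]
because $0\le t(1-(2t)^\alpha)\le t(1-2t)\le1/8$. Also $|e(t)-e(t')|=|\sin\pi(t-t')|$. Hence, if the longest common prefix of $\ba$ and $\mathbf b$ has length $n$, then
\[
c_0\lambda^n\le|\Pi_{\alpha_0}(\omega,\ba)-\Pi_{\alpha_0}(\omega,\mathbf b)|\le\frac{\lambda^n}{1-\lambda},\qquad
c_0=\sin\frac{7\pi}{16}-\frac{\lambda}{1-\lambda}.
\]
Here $c_0>0.98-0.97>0$. The quantity $\lambda^n$ defines an ultrametric on sequences. Consequently, a finite chain in $\Lambda_\omega$ with steps at most $\epsilon$ has its endpoints at distance at most $K_0\epsilon$, where $K_0=1/(c_0(1-\lambda))$.

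Now fix $(\omega,\ba)$ and put
\[
\gamma(s)=\Pi_{\alpha_0+s}(\omega,\ba),\qquad h_s(\omega,\ba)=\dist(\gamma(s),\Lambda_\omega),\qquad h_*=\max_{0\le s\le t}h_s .
\]
Given $\epsilon>h_*$, subdivide $[0,t]$ so that consecutive points of $\gamma$ are at most $\epsilon$ apart. Their nearest points in $\Lambda_\omega$ form a chain with steps at most $3\epsilon$. Letting $\epsilon\downarrow h_*$, we get $|\gamma(t)-\gamma(0)|\le(3K_0+2)h_*$. Since $s\mapsto h_s$ is $C_1$-Lipschitz and $h_0=0$, we also have $\int_0^th_s\,ds\ge h_*^2/(2C_1)$. Thus, for a constant $c>0$,
\begin{equation}\label{eq.lower}
\liminf_{t\downarrow0}\frac1{t^2}\int_0^th_s(\omega,\ba)\,ds\ge c\,|V(\omega,\ba)|^2,\qquad V=\partial_\alpha\Pi_\alpha\big|_{\alpha=\alpha_0}.
\end{equation}

\medskip\noindent\emph{Step 3: averaging.}
By \eqref{eq.unfold} we have $\mu_\alpha\ge\bar\mu_\alpha/E(\alpha)$. On $J$, the function $E$ is bounded above and $\bar\rho_\alpha$ is bounded below. Hence
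\[
R_\Phi(\alpha_0+s)\ge c\int_{\bar\Omega}\int h_s\,d\mathbb P_{\alpha_0+s,\omega}\,dm(\omega).
\]
We may replace $\mathbb P_{\alpha_0+s,\omega}$ by $\mathbb P_{\alpha_0,\omega}$ at the cost of an error $o(s)$. Indeed, $0\le h_s\le C_1s$, and by \eqref{eq.cyl} the oscillation of $h_s$ on a cylinder $[\bn]$ with $k$ symbols $n_j$ is at most $C\lambda^k$. By Lemma~\ref{le.weights}, the sum over such words satisfies
\[
\sum_{\bn}|\bar p_\bn(\alpha_0+s,\omega)-\bar p_\bn(\alpha_0,\omega)|\le C(k+1)^Cs .
\]
So the error is at most $C\lambda^k+C(k+1)^Cs^2$. For $k=\lceil2\log s/\log\lambda\rceil$ this is $o(s)$, uniformly in $\omega$. Fatou's lemma and \eqref{eq.lower} now give
\begin{equation}\label{eq.final}
\liminf_{t\downarrow0}\frac1{t^2}\int_0^tR_\Phi(\alpha_0+s)\,ds\ge c\int_{\bar\Omega}\int|V|^2\,d\mathbb P_{\alpha_0,\omega}\,dm(\omega).
\end{equation}

It remains to check that the right-hand side is positive. Take $\omega\in[1/2,1)$ and $\ba=0111\cdots$. Then $0<\omega_1<1/2$, so $\partial_\alpha\omega_1\ne0$ by \eqref{eq.dv}. Moreover, $\partial_\alpha\omega_j=2^{1-j}\partial_\alpha\omega_1$ and $|e'|=\pi$. Therefore
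\[
|V(\omega,\ba)|\ge\pi\,|\partial_\alpha\omega_1|\Big(1-\sum_{j\ge1}(\lambda/2)^j\Big)>0 .
\]
By continuity, $V(\omega,\cdot)$ does not vanish on some cylinder $[01\cdots1]$, and this cylinder has positive $\mathbb P_{\alpha_0,\omega}$-measure. So \eqref{eq.final} contradicts \eqref{eq.contra}. This completes the proof of Theorem~\ref{th.G}.

\appendix
\section{Function spaces}\label{se.app}

\noindent\textbf{Smooth.}
A map on a convex body is $C^k$ if it is $C^k$ in the interior and its derivatives of order at most $k$ extend continuously. By convexity, the chain rule holds up to the boundary. We set $\|u\|_{C^k}=\sup|u|_k$. The space $C^{k,\gamma}$ consists of the $C^k$ functions whose $k$-th derivative is $\gamma$-H\"older, with the usual norm.

\medskip\noindent\textbf{Wasserstein.}
For probability measures with finite $r$-th moment on a closed subset of a Euclidean space, $W_r(\nu,\nu')^r$ is the infimum of $\int|x-x'|^r$ over all couplings of $\nu$ and $\nu'$. This metric is complete. Convergence in $W_r$ is equivalent to convergence of the integrals of all continuous functions that are $O((1+|x|)^r)$. See \cite[Definition 6.8 and Theorems 6.9, 6.18]{V09}.

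\medskip\noindent\textbf{Products and compositions.}
We record the rules used for the quantities \eqref{eq.bracket}.

\begin{lemma}\label{le.calc}
\leavevmode
\begin{enumerate}
\item $[\Psi_1\Psi_2]_{k,w_1+w_2}\le C[\Psi_1]_{k,w_1}[\Psi_2]_{k,w_2}$.
\item Let $k\le w\le r$, $B\ge1$ and $z\in Z$, and let $\Gamma:Z\times X\to X$ be $C^k$. In the compact case, assume that $\|D^c\Gamma(z,x)\|\le B^c$ for $1\le c\le k$ and all $x$. In the affine case, assume that $\Gamma(z,x)=P(z)x+Q(z)$ with $|P|_k(z)+|Q|_k(z)\le B$. Then $\Psi_\Gamma(z,x)=\Psi(z,\Gamma(z,x))$ satisfies
\[
[\Psi_\Gamma]_{k,w}(z)\le CB^w[\Psi]_{k,w}(z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first item is Leibniz's rule. For the second, each term of $D_z^aD_x^b\Psi_\Gamma$ is a derivative $D_z^{a'}D_x^s\Psi(z,\Gamma)$, with $a'+s\le a+b\le k$, applied to $s$ derivatives of $\Gamma$ of total order at most $k$. In the compact case such a term is at most $CB^k[\Psi]_{k,w}(z)$.

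In the affine case $D_x^2\Gamma=0$. So in a nonzero term exactly $b$ of the $s$ derivatives of $\Gamma$ involve $x$, and each of these is bounded by $B$. The other $s-b$ are bounded by $B(1+|x|)$. Since $1+|\Gamma|\le2B(1+|x|)$ and $s\le w$, the term is at most
\[
C[\Psi]_{k,w}(z)\,\big(B(1+|x|)\big)^{w-s}B^s(1+|x|)^{s-b}=CB^w[\Psi]_{k,w}(z)\,(1+|x|)^{w-b}.\qedhere
\]
\end{proof}

\end{document}
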